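\documentclass[12pt,a4paper]{article}
\usepackage{times,bm,amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{cond}{Condition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\vc}{\bm}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Qn}{{}_{(n)}\vc{Q}}
\newcommand{\pin}{{}_{(n)}\widehat{\vc{\pi}}}

\begin{document}

\begin{center}
{\Large\bf A short convergence proof for the sequential update\\[1mm]
algorithm for upper block-Hessenberg Markov chains}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
This paper gives a short, self-contained proof of Masuyama's convergence theorem for the last-block-column-linearly-augmented truncations of a continuous-time upper block-Hessenberg Markov chain. The original proof imports a perturbation bound for stationary distribution vectors. We first obtain the required bound, with the same constant, by multiplying a drift inequality by the positive part of the error. We then use the balance equations to dominate the optimized bound by the tail of a convergent series. This proves the theorem under its original hypotheses, with an explicit rate, and yields the matrix-infinite-product form of the stationary distribution vector. No Poisson equation, deviation matrix, or hitting-time estimate is needed.
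\end{abstract}

\section{Introduction}\label{sec-intro}

This paper is concerned with finite approximations to the stationary distribution of an upper block-Hessenberg Markov chain. We begin with the setting. Let $\bbZ_+=\{0,1,2,\dots\}$. For $k\in\bbZ_+$, let $\bbL_k=\{k\}\times\{1,\dots,M_k\}$ be a nonempty finite set, called {\it level} $k$, and put
\[
\bbS=\bigcup_{k=0}^{\infty}\bbL_k,\qquad
\bbS_n=\bigcup_{k=0}^{n}\bbL_k,\quad n\in\bbZ_+.
\]
Consider an irreducible and positive recurrent regular-jump Markov chain on $\bbS$. We assume that its generator $\vc{Q}=(q(x,z))_{x,z\in\bbS}$, partitioned by levels, has the form
\begin{equation}\label{eq-Q}
\vc{Q}=
\begin{pmatrix}
\vc{Q}_{0,0}&\vc{Q}_{0,1}&\vc{Q}_{0,2}&\cdots\\
\vc{Q}_{1,0}&\vc{Q}_{1,1}&\vc{Q}_{1,2}&\cdots\\
\vc{O}&\vc{Q}_{2,1}&\vc{Q}_{2,2}&\cdots\\
\vdots&\ddots&\ddots&\ddots
\end{pmatrix};
\end{equation}
that is, $\vc{Q}_{k,\ell}=\vc{O}$ for $k\ge\ell+2$. The transition rates may be unbounded. We write $\vc{\pi}=(\vc{\pi}_0,\vc{\pi}_1,\dots)>\vc{0}$ for the stationary distribution vector and $\vc{e}$ for any column vector of ones. Thus $\vc{Q}\vc{e}=\vc{0}$, $\vc{\pi}\vc{Q}=\vc{0}$, and $\vc{\pi}\vc{e}=1$.

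Let $\Qn$ be the restriction of $\vc{Q}$ to $\bbS_n\times\bbS_n$. By irreducibility, $(-\Qn)^{-1}$ exists and is nonnegative. Suppose that every jump out of $\bbS_n$ is redirected into $\bbL_n$ according to a probability vector $\vc{\alpha}_n$. The result is the {\it last-block-column-linearly-augmented (LBCL-augmented) truncation} of $\vc{Q}$, whose stationary distribution vector is
\begin{equation}\label{eq-pin}
\pin=\frac{(\vc{0},\dots,\vc{0},\vc{\alpha}_n)(-\Qn)^{-1}}
{(\vc{0},\dots,\vc{0},\vc{\alpha}_n)(-\Qn)^{-1}\vc{e}}.
\end{equation}

A poor choice of the vectors $\vc{\alpha}_n$ can prevent $\pin$ from converging to $\vc{\pi}$ \cite[Section~2.3]{Masu19}. Masuyama therefore selects $\vc{\alpha}_n$ by solving a linear fractional programming (LFP) problem. His main theorem \cite[Theorem~3.2]{Masu19} states that, under a drift condition and a summability condition, this choice makes an upper bound for the total variation error tend to zero. The theorem justifies his sequential update algorithm and gives a matrix-infinite-product (MIP) form of $\vc{\pi}$.

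In this paper, we prove that theorem, including the error bound, in two short steps. The first step rests on the following observation. The positive and negative parts of $\pin-\vc{\pi}$ have equal mass, and at any prescribed state one of them vanishes. Multiplying that part by a drift inequality valid outside the prescribed state bounds the whole error. The second step bounds the optimal value of the LFP problem by the weighted stationary flow into and out of $\bbS_n$. This flow ends in levels $n$ and above, so it is at most the tail of the series in the summability condition.

We next describe the relation to earlier work. The original proof takes its basic estimate from Liu, Li, and Masuyama \cite[Theorem~2.1]{LLM18}. Estimates of this kind have been derived through the Poisson equation; for instance, \cite{Masu17} expresses the error by the deviation matrix and bounds that matrix by Dynkin's formula. Our Lemma~\ref{lem-residual} is essentially the case of \cite[Theorem~2.1]{LLM18} used in \cite{Masu19}, and our main contribution is its direct proof. Our second step keeps Masuyama's comparison vector, up to normalization. It dispenses with the sojourn-time identity, the auxiliary proposition \cite[Proposition~3.1]{Masu19}, the second use of the drift condition, and the dominated convergence argument.

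The tools are classical. Inequality (\ref{eq-kato}) below is a discrete form of Kato's inequality \cite{Kato72}. Correcting a Lyapunov function by a resolvent is a familiar device in Foster--Lyapunov theory (cf.\ \cite{MT09}), as is integrating a drift inequality against a stationary distribution \cite{GZ08}. The representation of a conditional stationary distribution as a mixture of normalized rows of an inverse truncation goes back to Courtois and Semal \cite{CS84}.

Later convergence results concern other approximations. Masuyama \cite{Masu23} needs only ergodicity, but he uses a different LFP problem and quotes the theorem considered here from \cite{Masu19}. Infanger, Glynn, and Liu \cite{IGL22} treat arbitrary augmentations by a tightness argument. They require a coercive drift and truncate along sublevel sets of the Lyapunov function, neither of which is assumed here. We are not aware of an earlier proof of \cite[Theorem~3.2]{Masu19} other than the original one.

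Three sections follow. Section~\ref{sec-LBCL} gives the product form of $\pin$ and proves the error bound. Section~\ref{sec-main} proves the convergence theorem and the MIP form. Section~\ref{sec-remarks} closes with a few remarks.

\section{The LBCL-augmented truncation approximation}\label{sec-LBCL}

This section has two subsections. Section~\ref{subsec-product} introduces the matrices that the algorithm computes, and Section~\ref{subsec-bound} estimates the error of $\pin$.

We use the following conventions. Finite row vectors are padded with zeros to become vectors on $\bbS$. Inequalities, absolute values, maxima, and minima of vectors and matrices are taken element-wise, and $\|\vc{m}\|=|\vc{m}|\vc{e}$ for a row vector $\vc{m}$. For a vector on $\bbS$, the subscript $k$ indicates its part on $\bbL_k$. The column vector $\vc{1}_{\bbC}$ is the indicator of a set $\bbC\subset\bbS$.

\subsection{A matrix-product form}\label{subsec-product}

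Let $(\vc{U}^*_{n,0},\dots,\vc{U}^*_{n,n})$ be the last block row of $(-\Qn)^{-1}$, and let $\vc{u}^*_n=\sum_{k=0}^n\vc{U}^*_{n,k}\vc{e}$. An invertible matrix has no zero row, so $\vc{u}^*_n>\vc{0}$. Equation (\ref{eq-pin}) now reads
\begin{equation}\label{eq-pin-k}
\pin_k=\frac{\vc{\alpha}_n\vc{U}^*_{n,k}}{\vc{\alpha}_n\vc{u}^*_n},
\qquad 0\le k\le n.
\end{equation}

The convergence proof uses only these definitions. For the MIP form, we also rederive the recursion of \cite{Masu19}. Put $\vc{U}^*_n=\vc{U}^*_{n,n}$, so that $\vc{U}^*_0=(-\vc{Q}_{0,0})^{-1}$. For $n\ge1$, the first $n$ block columns of the identity $(\vc{U}^*_{n,0},\dots,\vc{U}^*_{n,n})(-\Qn)=(\vc{O},\dots,\vc{O},\vc{I})$ give
\[
(\vc{U}^*_{n,0},\dots,\vc{U}^*_{n,n-1})
=(\vc{O},\dots,\vc{O},\vc{U}^*_n\vc{Q}_{n,n-1})(-{}_{(n-1)}\vc{Q})^{-1}.
\]
Hence $\vc{U}^*_{n,k}=\vc{U}^*_n\vc{Q}_{n,n-1}\vc{U}^*_{n-1,k}$ for $k<n$, and the last block column gives
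\[
\vc{U}^*_n=\Bigl(-\vc{Q}_{n,n}-\vc{Q}_{n,n-1}\sum_{k=0}^{n-1}\vc{U}^*_{n-1,k}\vc{Q}_{k,n}\Bigr)^{-1}.
\]
With $\vc{U}_k=\vc{Q}_{k+1,k}\vc{U}^*_k$ and the empty product read as $\vc{I}$, induction yields
\begin{equation}\label{eq-product}
\vc{U}^*_{n,k}=\vc{U}^*_n\,\vc{U}_{n-1}\cdots\vc{U}_k,\qquad 0\le k\le n.
\end{equation}

\subsection{An error bound}\label{subsec-bound}

The two hypotheses of \cite{Masu19} are as follows.

\begin{cond}\label{cond-1}
There are a number $b>0$, a finite set $\bbC\subset\bbS$, and a column vector $\vc{v}=(v(x))_{x\in\bbS}$ with $\underline{v}:=\inf_{x\in\bbS}v(x)>0$ such that
\[
\vc{Q}\vc{v}\le-\vc{e}+b\vc{1}_{\bbC}.
\]
\end{cond}

\begin{cond}\label{cond-2}
With $\vc{\Delta}_k=\mathrm{diag}(|q(x,x)|;\,x\in\bbL_k)$, the vector $\vc{v}$ satisfies
\[
\sum_{k=0}^{\infty}\vc{\pi}_k\vc{\Delta}_k\vc{v}_k<\infty.
\]
\end{cond}

The equation $\vc{\pi}\vc{Q}=\vc{0}$ consists of the balance equations
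\begin{equation}\label{eq-balance}
\sum_{x\neq z}\pi(x)q(x,z)=\pi(z)|q(z,z)|,\qquad z\in\bbS.
\end{equation}
Condition~\ref{cond-2} therefore says exactly that $\vc{\pi}|\vc{Q}|\vc{v}<\infty$. In particular, $\vc{\pi}(\vc{Q}\vc{v})=0$, so $\bbC$ is nonempty.

Fix any $\beta>0$. Let $\vc{P}^{(t)}$ be the transition matrix function of the chain, and define
\[
(\phi^{(\beta)}(x,z))_{x,z\in\bbS}=\int_0^{\infty}\beta\mathrm{e}^{-\beta t}\vc{P}^{(t)}\,\mathrm{d}t,
\qquad
\overline{\phi}^{(\beta)}_{\bbC}=\sup_{z\in\bbS}\min_{x\in\bbC}\phi^{(\beta)}(x,z),
\qquad
\kappa=\frac{b}{\beta\overline{\phi}^{(\beta)}_{\bbC}}.
\]
Irreducibility gives $0<\phi^{(\beta)}(x,z)\le1$, and hence $\kappa<\infty$. The next lemma bounds the error of an approximation $\vc{p}$ by its residual $\vc{p}\vc{Q}$.

\begin{lem}\label{lem-residual}
Under Conditions~\ref{cond-1} and \ref{cond-2}, every finitely supported probability vector $\vc{p}$ on $\bbS$ satisfies
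\[
\|\vc{p}-\vc{\pi}\|\le2\,|\vc{p}\vc{Q}|\,(\vc{v}+\kappa\vc{e}).
\]
\end{lem}

\begin{proof}
Fix $s\in\bbS$ and put $\vc{\phi}=(\phi^{(\beta)}(x,s))_{x\in\bbS}$. Conditioning on the first jump gives the backward equation $\vc{Q}\vc{\phi}=\beta(\vc{\phi}-\vc{1}_{\{s\}})$. Let
\[
c=\frac{b}{\beta\min_{x\in\bbC}\phi^{(\beta)}(x,s)},\qquad
\vc{h}=\vc{v}+c(\vc{e}-\vc{\phi}).
\]
Since $c\beta\vc{\phi}\ge b\vc{1}_{\bbC}$, Condition~\ref{cond-1} yields
\begin{equation}\label{eq-h}
\vc{Q}\vc{h}\le-\vc{e}+c\beta\vc{1}_{\{s\}},\qquad
\vc{0}\le\vc{h}\le\vc{v}+c\vc{e}.
\end{equation}

Choose the sign in $\vc{d}=\pm(\vc{p}-\vc{\pi})$ so that $d(s)\le0$, and put $\vc{w}=\max(\vc{d},\vc{0})$. Then $w(s)=0$, and $\|\vc{d}\|=2\vc{w}\vc{e}$ because $\vc{d}\vc{e}=0$. At each state $z$, one of the nonnegative vectors $\vc{w}$ and $\vc{w}-\vc{d}$ vanishes. As the off-diagonal elements of $\vc{Q}$ are nonnegative, it follows that $(\vc{w}\vc{Q})(z)\ge0$ or $(\vc{w}\vc{Q})(z)\ge(\vc{d}\vc{Q})(z)$. Since $\vc{d}\vc{Q}=\pm\vc{p}\vc{Q}$, we obtain
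\begin{equation}\label{eq-kato}
-\vc{w}\vc{Q}\le|\vc{p}\vc{Q}|.
\end{equation}
By $w(s)=0$, (\ref{eq-h}), and (\ref{eq-kato}),
\begin{equation}\label{eq-chain}
\tfrac12\|\vc{p}-\vc{\pi}\|=\vc{w}\vc{e}
\le-\vc{w}(\vc{Q}\vc{h})
=-(\vc{w}\vc{Q})\vc{h}
\le|\vc{p}\vc{Q}|\,(\vc{v}+c\vc{e}).
\end{equation}
The order of summation may be changed because $\vc{w}\le\vc{p}+\vc{\pi}$ is at most a constant multiple of $\vc{\pi}$, the vector $\vc{h}$ is at most a constant multiple of $\vc{v}$, and $\vc{\pi}|\vc{Q}|\vc{v}<\infty$. Finally, the infimum of $c$ over $s\in\bbS$ is $\kappa$.
\end{proof}

The residual of $\pin$ can be read off from (\ref{eq-pin}) and (\ref{eq-pin-k}):
\begin{equation}\label{eq-res}
(\vc{\alpha}_n\vc{u}^*_n)\,(\pin\vc{Q})_{\ell}=
\begin{cases}
\vc{0},&\ell<n,\\
-\vc{\alpha}_n,&\ell=n,\\
\vc{\alpha}_n\sum_{k=0}^n\vc{U}^*_{n,k}\vc{Q}_{k,\ell}\ge\vc{0},&\ell>n.
\end{cases}
\end{equation}
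Following \cite{Masu19}, we define
\begin{equation}\label{eq-y}
\vc{y}_n=\vc{v}_n+\sum_{k=0}^n\vc{U}^*_{n,k}\sum_{\ell=n+1}^{\infty}\vc{Q}_{k,\ell}\vc{v}_{\ell},
\qquad
r_n(\vc{\alpha}_n)=\frac{\vc{\alpha}_n\vc{y}_n}{\vc{\alpha}_n\vc{u}^*_n},
\end{equation}
where the series converge by Condition~\ref{cond-1}. Then (\ref{eq-res}) gives $|\pin\vc{Q}|\vc{v}=r_n(\vc{\alpha}_n)$. It also gives $|\pin\vc{Q}|\vc{e}=2/(\vc{\alpha}_n\vc{u}^*_n)$, because the elements of $\pin\vc{Q}$ sum to zero. Thus Masuyama's {\it error bound function} is
\begin{equation}\label{eq-E}
E(n):=2\Biggl(r_n(\vc{\alpha}_n)+\frac{1}{\vc{\alpha}_n\vc{u}^*_n}\,
\frac{2b}{\beta\overline{\phi}^{(\beta)}_{\bbC}}\Biggr)
=2\,|\pin\vc{Q}|\,(\vc{v}+\kappa\vc{e}).
\end{equation}
From Lemma~\ref{lem-residual} and $\vc{e}\le\vc{v}/\underline{v}$, we conclude that
\begin{equation}\label{eq-bound}
\|\pin-\vc{\pi}\|\le E(n)\le2(1+\kappa/\underline{v})\,r_n(\vc{\alpha}_n),
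\qquad n\in\bbZ_+.
\end{equation}

\section{Main results}\label{sec-main}

Section~\ref{subsec-LFP} specifies the augmentation distribution vector used by the algorithm. Section~\ref{subsec-MIP} proves that the resulting approximations converge.

\subsection{The LFP problem}\label{subsec-LFP}

The LFP problem of \cite{Masu19} is to minimize $r_n$ over the probability vectors on $\bbL_n$. Let $j_n^*$ be any index that minimizes $y_n(j)/u_n^*(j)$ over $1\le j\le M_n$, and let $\vc{\alpha}^*_n$ be the $j_n^*$-th unit row vector. By construction,
\begin{equation}\label{eq-opt}
r_n(\vc{\alpha}^*_n)\,\vc{u}^*_n\le\vc{y}_n.
\end{equation}
Premultiplying (\ref{eq-opt}) by an arbitrary probability vector shows that $\vc{\alpha}^*_n$ is optimal. We write $\pin^*$ and $E^*(n)$ for $\pin$ and $E(n)$ with $\vc{\alpha}_n=\vc{\alpha}^*_n$.

\subsection{Convergence and the MIP form}\label{subsec-MIP}

The following is \cite[Theorem~3.2]{Masu19}, supplemented by a rate of convergence.

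\begin{thm}\label{thm-main}
If Conditions~\ref{cond-1} and \ref{cond-2} are satisfied, then, for all $\beta>0$ and $n\in\bbZ_+$,
\begin{equation}\label{eq-main}
\|\pin^*-\vc{\pi}\|\le E^*(n)\le
2\Bigl(1+\frac{\kappa}{\underline{v}}\Bigr)
\frac{\sum_{\ell=n}^{\infty}\vc{\pi}_{\ell}\vc{\Delta}_{\ell}\vc{v}_{\ell}}
{\sum_{k=0}^{n}\vc{\pi}_k\vc{e}}.
\end{equation}
In particular, $\lim_{n\to\infty}E^*(n)=0$ and $\lim_{n\to\infty}\|\pin^*-\vc{\pi}\|=0$.
\end{thm}

\begin{proof}
Put $\vc{a}=\vc{\pi}_{n+1}\vc{Q}_{n+1,n}\ge\vc{0}$. By (\ref{eq-Q}), the part of $\vc{\pi}\vc{Q}=\vc{0}$ on $\bbS_n$ is
\[
(\vc{\pi}_0,\dots,\vc{\pi}_n)(-\Qn)=(\vc{0},\dots,\vc{0},\vc{a}).
\]
Hence $\vc{a}\vc{U}^*_{n,k}=\vc{\pi}_k$ for $0\le k\le n$. Premultiplying (\ref{eq-opt}) by $\vc{a}$ and using (\ref{eq-y}), we get
\[
r_n(\vc{\alpha}^*_n)\sum_{k=0}^n\vc{\pi}_k\vc{e}
\le\vc{\pi}_{n+1}\vc{Q}_{n+1,n}\vc{v}_n
+\sum_{\ell=n+1}^{\infty}\sum_{k=0}^n\vc{\pi}_k\vc{Q}_{k,\ell}\vc{v}_{\ell}
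\le\sum_{\ell=n}^{\infty}\vc{\pi}_{\ell}\vc{\Delta}_{\ell}\vc{v}_{\ell}.
\]
The last inequality holds because $\sum_{k\neq\ell}\vc{\pi}_k\vc{Q}_{k,\ell}\le\vc{\pi}_{\ell}\vc{\Delta}_{\ell}$ by (\ref{eq-balance}). Together with (\ref{eq-bound}), this proves (\ref{eq-main}). As $n\to\infty$, the tail sum in (\ref{eq-main}) tends to zero by Condition~\ref{cond-2}, while $\sum_{k=0}^n\vc{\pi}_k\vc{e}$ tends to one.
\end{proof}

\begin{rem}
The vector $\vc{a}$ equals $\vc{\pi}_n(\vc{U}^*_n)^{-1}$, whose normalization is the comparison vector in the proof of \cite[Lemma~3.1]{Masu19}. The identity $\vc{a}\vc{U}^*_{n,k}=\vc{\pi}_k$ also appears in \cite[Section~2.2]{Masu23}, where it is obtained from a sojourn-time interpretation.
\end{rem}

We also recover the MIP form \cite[Corollary~3.1]{Masu19}.

\begin{coro}
Under Conditions~\ref{cond-1} and \ref{cond-2},
\[
\vc{\pi}_k=\lim_{n\to\infty}
\frac{\vc{\alpha}^*_n\vc{U}^*_n\,\vc{U}_{n-1}\cdots\vc{U}_k}
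{\vc{\alpha}^*_n\sum_{\ell=0}^n\vc{U}^*_n\,\vc{U}_{n-1}\cdots\vc{U}_{\ell}\,\vc{e}},
\qquad k\in\bbZ_+.
\]
\end{coro}

\begin{proof}
By (\ref{eq-pin-k}) and (\ref{eq-product}), the fraction equals $\pin^*_k$ for $n\ge k$. Now apply Theorem~\ref{thm-main}.
\end{proof}

\begin{rem}
The sequential update algorithm computes $\pin^*$ along an increasing sequence of levels. It stops when two successive outputs differ in norm by less than a given $\varepsilon>0$. By Theorem~\ref{thm-main} the outputs form a Cauchy sequence, so the algorithm terminates.
\end{rem}

\section{Concluding remarks}\label{sec-remarks}

This paper has derived Masuyama's convergence theorem from the sign pattern of the generator, the balance equations, and the backward equation for the resolvent. Lemma~\ref{lem-residual} does not use the block structure of $\vc{Q}$. That structure enters the convergence proof only through the fact that every jump into $\bbS_n$ from outside lands in $\bbL_n$.

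Theorem~\ref{thm-main}, like the original theorem, assumes both conditions, and so we have used both in Lemma~\ref{lem-residual}. The bound $\|\pin-\vc{\pi}\|\le E(n)$ by itself is stated in \cite[Theorem~2.1]{Masu19} under Condition~\ref{cond-1} alone. Our argument gives that version too if one quotes a standard fact \cite{GZ08}: for an ergodic regular-jump chain, $\vc{h}\ge\vc{0}$ and $\sup_{x}(\vc{Q}\vc{h})(x)<\infty$ imply $\vc{\pi}(\vc{Q}\vc{h})\ge0$. Indeed, $\vc{w}$ is either $\vc{p}-\min(\vc{p},\vc{\pi})$ or $\vc{\pi}-\min(\vc{p},\vc{\pi})$. The order of summation is immaterial for the finitely supported vectors $\vc{p}$ and $\min(\vc{p},\vc{\pi})$, while $\vc{\pi}(\vc{Q}\vc{h})\ge0=(\vc{\pi}\vc{Q})\vc{h}$. Hence $\vc{w}(\vc{Q}\vc{h})\ge(\vc{w}\vc{Q})\vc{h}$, which is all that (\ref{eq-chain}) requires.

\end{document}
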